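\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Frob}{Frob}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Adele}{\mathbf{A}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}
\title[Obstructions for Markoff surfaces]{Classification of Brauer--Manin obstructions for Markoff surfaces}
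\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all Markoff surfaces with a Brauer--Manin obstruction to the integral Hasse principle and give an asymptotic formula for their number. For infinitely many of them the obstruction requires a transcendental class of order $4$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The Markoff surface attached to an integer $m$ is
\begin{equation}\label{eq:Um}
U_m:\quad x^2+y^2+z^2-xyz=m.
\end{equation}
The same equation defines a scheme $\sU_m$ over $\ZZ$. Put $\Adele_\ZZ=\RR\times\prod_p\ZZ_p$. Ghosh and Sarnak \cite[Prop.~6.1]{GS} showed that $\sU_m(\Adele_\ZZ)\neq\emptyset$ if and only if $m\not\equiv3\bmod4$ and $m\not\equiv\pm3\bmod 9$. Such $m$ are called \emph{admissible}. There is a \emph{Brauer--Manin obstruction to the integral Hasse principle}, in the sense of \cite{CTX}, when $m$ is admissible and $\sU_m(\Adele_\ZZ)^{\Br}=\emptyset$.

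Loughran and Mitankin \cite[Thms.~1.3 and 1.4]{LM} proved that an obstruction forces the square class of $m-4$ to lie in the group $\langle-1,2,3,5\rangle$, and that
\[
N(B):=\#\{m\in\ZZ: |m|\le B,\ \sU_m(\Adele_\ZZ)\neq\emptyset,\ \sU_m(\Adele_\ZZ)^{\Br}=\emptyset\}\asymp\frac{B^{1/2}}{(\log B)^{1/2}}.
\]
The determination of the Brauer--Manin set for arbitrary $m$ is Problem (C) of Colliot-Th\'el\`ene, Wei and Xu \cite[\S1]{CTWX}. Our main theorem decides when this set is empty, for every $m$ and for the whole Brauer group.

\begin{theorem}\label{thm:main}
Let $m\in\ZZ$. There is a Brauer--Manin obstruction to the integral Hasse principle for $\sU_m$ if and only if one of the following holds.

\smallskip\noindent\textup{(I)} We have $m=4+tw^2$ and $m\neq1,2$, where $t$ and the integer $w\geq1$ are as in a row of the table.
\[
\begin{array}{c|c|c}
t&\text{every prime factor of $w$ is}&\text{further condition}\\ \hline
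2&\pm1\bmod 8&w\equiv\pm4\bmod 9\\
8&\pm1\bmod 8&w\equiv\pm2\bmod 9\\
-2,\,-8&1\text{ or }3\bmod 8&\text{none}\\
12&\pm1\bmod 12&w\equiv\pm3\bmod 8\\
-3,\,-12,\,-48&1\bmod 3&\text{none}\\
20&\pm1\bmod 5&w\equiv\pm4\bmod 9
\end{array}
\]
\textup{(II)} We have $m=-4n^2(n^2+2)$, where $n\equiv\pm4\bmod9$ is a positive integer all of whose odd prime factors are $\pm1\bmod 8$.
\end{theorem}

Several of the families in (I) were known to be obstructed. The cases $t=\pm2$, $t=20$, and $t=12$ with $w^2\equiv25\bmod32$ are in \cite[\S5.4]{LM}, following \cite[\S8]{GS}. For $t=-3,-12$ see \cite[\S5]{CTWX}. Examples of this kind go back to Mordell \cite{Mor}. We have not found the remaining families in the literature. The main new points are family (II) and the completeness of the list. In particular, exactly six of the sixteen square classes allowed by \cite[Thm.~1.3]{LM} occur.

\begin{corollary}
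The square classes of $m-4$, as $\sU_m$ runs over the surfaces with a Brauer--Manin obstruction to the integral Hasse principle, are $-1,\pm2,\pm3$ and $5$.
\end{corollary}

The class $-1$ comes from family (II), which begins with $m=-1152$ and $m=-155232$. The algebraic Brauer group does not detect these obstructions.

\begin{theorem}\label{thm:trans}
An integer $m$ satisfies $\sU_m(\Adele_\ZZ)^{\Br_1}\neq\emptyset$ and $\sU_m(\Adele_\ZZ)^{\Br}=\emptyset$ if and only if it belongs to family \textup{(II)}. For such $m$, the group $\Br U_m$ is generated by $\Br_1U_m$ and a transcendental class whose order modulo $\Br\QQ$ is $4$.
\end{theorem}

The classification turns the estimate for $N(B)$ into an asymptotic formula. Let $\eta_r$ be the primitive quadratic character attached to $\QQ(\sqrt r)$, and put
\[
\kappa_r=\Bigg(\frac{L(1,\eta_r)}{\pi}\prod_{\eta_r(p)=0}\Big(1-\frac1p\Big)\prod_{\eta_r(p)=-1}\Big(1-\frac1{p^2}\Big)\Bigg)^{1/2}.
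\]

\begin{theorem}\label{thm:count}
As $B\to\infty$ we have
\[
N(B)=C\frac{B^{1/2}}{(\log B)^{1/2}}+O\left(\frac{B^{1/2}}{(\log B)^{3/2}}\right),
\]
where
\[
C=\frac12\kappa_2+\frac32\kappa_{-2}+\frac{\sqrt6}{12}\kappa_3+\frac{7\sqrt6}{12}\kappa_{-3}+\frac{\sqrt{10}}{30}\kappa_5\approx1.27.
\]
The number of $m$ in family \textup{(II)} with $|m|\leq B$ is $\sim\frac{2\sqrt2}{3}\kappa_2B^{1/4}(\log B)^{-1/2}$.
\end{theorem}

The same local calculations also make exact the bound $O(B^{1/2})$ of \cite[Thm.~1.1]{LM} for the number of surfaces satisfying weak approximation.

\begin{theorem}\label{thm:WA}
Let $m\neq0,4$ be an integer. Then $U_m$ satisfies weak approximation if and only if one of the following holds, where $w>1$ is an integer all of whose prime factors are $1\bmod4$.
\begin{enumerate}
\item $m-4$ is a square.
\item $m=4-w^2$.
\item $m=4-4w^2$ and $w^2-1\in\QQ_2^{*2}$.
\end{enumerate}
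The number of such $m$ with $|m|\le B$ is $B^{1/2}+O(B^{1/2}/(\log B)^{1/2})$.
\end{theorem}

The surfaces in (2) and (3), the first of which is $U_{-21}$, are not rational. They are therefore exceptions to \cite[Thm.~1.1]{MU}, which states that only the rational Markoff surfaces satisfy weak approximation.

Our results do not settle the number of \emph{all} failures of the integral Hasse principle with $|m|\le B$. There are $\gg B^{1/2}/(\log B)^{1/2}$ failures without a Brauer--Manin obstruction \cite[\S5]{CTWX}, and Mishra \cite{Mis} has bounded the total by $O_\varepsilon(B/(\log B)^{2-\varepsilon})$.

We start from the computation of $\Br U_m$ in \cite{LM} and \cite{CTWX}. For the algebraic classes we follow the strategy of \cite[\S5.3]{LM}, which is to find the image of the local invariant map at each place. What has to be added is an analysis of the primes $2,3,5$ when they divide $m-4$ to an arbitrary power. The transcendental class needs more work. It was set aside in \cite{LM}, as it exists for only $O(B^{1/4})$ values of $m$. Tian and Wei \cite{TW} have recently determined the structure of $\Br U_m/\Br\QQ$ in these cases; for $m=-4n^2(n^2+2)$ it is $\ZZ/4\ZZ\times(\ZZ/2\ZZ)^2$. We write down a class of order $4$, using a quartic character of $\QQ(\sqrt m)$, and evaluate it. At the prime $2$ the Vieta involutions allow us to restrict to points at which the quartic symbol reduces to Hilbert symbols over $\QQ_2(i)$.

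In \S\ref{sec:Br} we recall the algebraic classes and construct the transcendental one. Their local invariants are calculated in \S\ref{sec:alg} and \S\ref{sec:tr}, respectively. The theorems above are deduced in \S\ref{sec:BM}.

\subsubsection*{Notation}
We put $d=m-4$ and write points as $\bu=(u_1,u_2,u_3)=(x,y,z)$. The closure of $U_m$ in $\PP^3$ is $S_m$; it is smooth for $m\neq0,4$. We let $\Br_1U_m=\ker(\Br U_m\to\Br U_{m,\bar\QQ})$ and $\ZZ_\infty=\RR$. The class of a quaternion algebra is written $(a,b)$, and that of a cyclic algebra $(\chi,a)$. Over a local field, $[a,b]\in\FF_2$ is the additive Hilbert symbol, so that $\inv(a,b)=[a,b]/2$. If $\chi$ is unramified then $\inv(\chi,a)=v(a)\chi(\Frob)$. For residues and corestriction we refer to \cite[Ch.~1 and 3]{CTS}.

\section{Generators for the Brauer group}\label{sec:Br}
\subsection{The algebraic classes}
Let $m\neq0,4$. On $\sU_m$ we have the identities
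\begin{align}
(2z-xy)^2-4d&=(x^2-4)(y^2-4),\label{eq:id1}\\
(y\pm z)^2-d&=(x\pm2)(yz-x\pm2),\label{eq:id2}\\
(x+y+z+2)^2-d&=(x+2)(y+2)(z+2),\label{eq:id3}
\end{align}
together with their permutations. By \eqref{eq:id2} the classes
\[
\alpha_k=(u_k-2,d),\qquad k=1,2,3,
\]
lie in $\Br U_m$. By \eqref{eq:id1} and \eqref{eq:id3} their sum is
\begin{equation}\label{eq:alpha}
\alpha:=\alpha_1+\alpha_2+\alpha_3=(x^2-4,d)=(y^2-4,d)=(z^2-4,d),
\end{equation}
and this class extends to $S_m$. The following collects \cite[Prop.~2.4, Lem.~3.2, Cor.~4.3, Prop.~4.5, Lem.~5.1, Prop.~5.2]{LM}; see also \cite[\S\S3--4]{CTWX} and \cite{TW}.

\begin{proposition}\label{prop:known}
Let $m\in\ZZ$ be such that neither $m$ nor $d$ is a square.
\begin{enumerate}
\item The $\alpha_k$ form a basis of $\Br_1U_m/\Br\QQ\cong(\ZZ/2\ZZ)^3$, and $\alpha$ generates $\Br S_m/\Br\QQ$.
\item The group $\Br U_m/\Br_1U_m$ has order at most $2$. It is trivial unless $d=-4(n^2\pm1)^2$ for some integer $n\ge1$.
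\end{enumerate}
\end{proposition}

If $d=-4(n^2-1)^2$ then $(2n,2n,2n^2)\in\sU_m(\ZZ)$. So only the other sign matters for the integral Hasse principle.

\subsection{The transcendental class}\label{sec:beta}
We shall use the simplest case of the formula of Rosset and Tate \cite{RT}.

\begin{lemma}\label{lem:RT}
Let $E'/E$ be a quadratic extension of fields of characteristic $0$. Suppose that $sa+tb=h$, with $a,b\in E'^*$ and $s,t,h\in E^*$. Then
\[
\Cor_{E'/E}(a,b)=(\Nm a,th)+(\Nm b,sh).
\]
\end{lemma}
\begin{proof}
Expand the Steinberg relation $(sa/h,tb/h)=0$ and apply the projection formula. The term $(s/h,t/h)$ has corestriction $2(s/h,t/h)=0$.
\end{proof}

Fix $n\ge1$ and put
\[
D=2(n^2+1),\qquad d=-D^2,\qquad m=-4n^2(n^2+2).
\]
Let $\omega^2=-(n^2+2)$ and $i^2=-1$, and set $F=\QQ(\omega)$ and $K=F(i)$. As $n^2+2$ is not a square, $[K:\QQ]=4$. Define the algebraic integers
\[
\sqrt m=2n\omega,\qquad\theta=\frac{\sqrt m+iD}{2}=n\omega+i(n^2+1),\qquad\tau=i(n-\omega).
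\]
The conjugates of $\theta$ and $\tau$ over $F$ are $\theta^{-1}$ and $-\tau$, and
\begin{equation}\label{eq:tau}
\Nm_{K/F}(1+\theta)=2+\sqrt m=\tau^2,\qquad \Nm_{K/\QQ}(1+\theta)=D^2.
\end{equation}
Since $\tau\notin F$, the element $1+\theta$ is not a square in $K$. Let $\zeta^2=1+\theta$. By \eqref{eq:tau} there is an $F$-automorphism $g$ of $K(\zeta)$ with
\begin{equation}\label{eq:g}
g(i)=-i,\qquad g(\zeta)=\tau/\zeta.
\end{equation}
Then $g^2(\zeta)=-\zeta$, so $K(\zeta)/F$ is cyclic of degree $4$. Let $\chi$ be the character of its Galois group with $\chi(g)=1/4$. Thus $2\chi$ is the quadratic character attached to $-1\in F^*$, the restriction of $\chi$ to $K$ is the quadratic character attached to $1+\theta$, and $\chi$ is unramified at the primes not dividing $D$. We define
\begin{align}
\gamma&=\Cor_{F(x)/\QQ(x)}(\chi,x-\sqrt m)\in\Br\QQ(x),\notag\\
\beta&=(m-x^2,z(y+z))+(x+2,2D(y+z))+\gamma\in\Br\QQ(U_m).\label{eq:beta1}
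\end{align}

There is a second expression for $\beta$. Let $V\subset U_m$ be the open set $(x^2-4)(x^2-m)\ne0$, and let $V'\to V$ be the \'etale double cover $\lambda^2-x\lambda+1=0$. The functions $y-\lambda z$ and $1+\lambda$ have norms $m-x^2$ and $x+2$, so they are invertible on $V'$. Applying Lemma \ref{lem:RT} to $(y-\lambda z)+z(1+\lambda)=y+z$ gives
\begin{equation}\label{eq:beta2}
\beta=\Cor_{V'/V}(y-\lambda z,1+\lambda)+(x+2,2D)+\gamma.
\end{equation}

\begin{proposition}\label{prop:beta}
We have $\beta\in\Br U_m$ and $2\beta=\alpha$. The class $\beta$ is transcendental, and $\Br U_m/\Br\QQ$ is generated by $\beta$ and the $\alpha_k$.
\end{proposition}
\begin{proof}
Each term of \eqref{eq:beta2} lies in $\Br V$. We use \eqref{eq:beta1} to find the residues along the three prime divisors in $U_m\setminus V$. Along $x=2$ all entries are units. Along $x=-2$ we have $y+z=\pm iD$ by \eqref{eq:id2}, so the residue is $\pm2iD^2=((1\pm i)D)^2$, which is trivial. The divisor $x^2=m$ has function field $K(z)$, with $x=\sqrt m$ and $y=\theta z$, and $x^2-m$ is a uniformiser. There the first term has residue $z^2(1+\theta)$, the second is unramified, and the residue of $\gamma$ is the restriction of $\chi$ to $K$. These cancel, so $\beta\in\Br U_m$ by purity.

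The projection formula gives $2\beta=2\gamma=(-1,x^2-m)$. We have $(x^2-4,m-x^2)=0$ because $m-x^2$ is a norm from $V'$, and $(4-x^2,x^2-m)=0$ because the sum of the entries is $D^2$. Adding these two relations yields $(-1,x^2-m)=(-1,x^2-4)=\alpha$. By Proposition \ref{prop:known}(1), the class $\beta$ has order $4$ modulo constants and is not algebraic. The last assertion follows from Proposition \ref{prop:known}(2).
\end{proof}

\section{Local invariants of the algebraic classes}\label{sec:alg}
\subsection{Set-up}
Let $m\ne0,4$ be an integer and $v$ a place of $\QQ$. Evaluating the $\alpha_k$ gives a locally constant map
\[
\be_v=(e_1,e_2,e_3):\sU_m(\ZZ_v)\to\FF_2^3,\qquad e_k=[u_k-2,d]\ \text{ if }u_k\neq2.
\]
Let $I_v$ be its image. The \emph{weight} of a vector is its number of non-zero entries, and the weight of a point $\bu$ is that of $\be_v(\bu)$. As $I_v$ is stable under permutations, it is determined by the set $W_v\subset\{0,1,2,3\}$ of weights which occur. The weight modulo $2$ is called the \emph{parity}. By \eqref{eq:alpha} it equals $[u_k^2-4,d]$ for any $k$ with $u_k\ne\pm2$. Here and in \S\ref{sec:tr}, local constancy allows us to move a point off any given proper closed subset of $U_m$ before evaluating a Brauer class.

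\begin{lemma}\label{lem:real}
If $m>4$ then $W_\infty=\{0\}$. If $m<0$ then every real point has $|x|,|y|,|z|>2$ and $xyz>0$, and $W_\infty=\{0,2\}$.
\end{lemma}
\begin{proof}
The first claim holds as $d>0$. If $|x|\le2$ or $xyz\le0$, the left side of \eqref{eq:Um} is non-negative. So for $m<0$ the weight is the number of negative coordinates, which is even. Changing two signs shows that both $0$ and $2$ occur.
\end{proof}

\subsection{Odd primes}
The next lemma is contained in \cite[Lem.~5.4, Props.~5.5--5.7]{LM}, except when $p\in\{3,5\}$ and $j\geq2$. We prove all cases together.

\begin{lemma}\label{lem:odd}
Let $p$ be an odd prime and $j=v_p(d)$.
\begin{enumerate}
\item If $j=0$ or $d\in\QQ_p^{*2}$, then $W_p\subset\{0\}$.
\item If $j>0$ is even and $d\notin\QQ_p^{*2}$, then $W_p\supset\{0,1,3\}$.
\item If $j$ is odd then $W_p=\{0,1,2,3\}$, with two exceptions: for $j=1$ we have $W_3=\{1\}$ and $W_5=\{1,2,3\}$.
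\end{enumerate}
\end{lemma}
\begin{proof}
In (1) we may assume that $d$ is a non-square unit. Then the left side of \eqref{eq:id1} is a unit, hence so is each $u_k-2$.

Let $j\ge1$. For $s\not\equiv\pm2\bmod p$, the point $(s^2-2,s,s)$ is a smooth point of $\sU_m$ modulo $p$. Its lifts have $\be_p=(a+b,a,a)$, where $a=[s-2,d]$ and $b=[s+2,d]$. If $j$ is even this gives weight $0$. If $j$ is odd, then $a$ and $b$ are determined by the Legendre symbols of $s-2$ and $s+2$. For any signs $\varepsilon,\varepsilon'$ we have
\[
\sum_{s\in\FF_p\setminus\{\pm2\}}\left(1+\varepsilon\Big(\frac{s-2}p\Big)\right)\left(1+\varepsilon'\Big(\frac{s+2}p\Big)\right)=p-2-\varepsilon\Big(\frac{-1}p\Big)-\varepsilon'-\varepsilon\varepsilon'\geq p-5.
\]
Thus all weights occur if $p>5$. For $p=5$ the values $s=0,1,4$ give weights $2,1,3$, and for $p=3$ the value $s=0$ gives weight $1$.

If $j=1$, then \eqref{eq:id1} shows that at most one coordinate of a point is $\pm2\bmod p$. For $p=3$ two coordinates are therefore divisible by $3$. The corresponding $e_k$ vanish and the parity is $[-4,d]=1$, so the weight is $1$. For $p=5$, a point of weight $0$ would have a coordinate $s\equiv0,1$ or $4\bmod5$ with both $s\pm2$ quadratic residues, which is impossible.

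Finally let $j\ge2$, and put $x=2+p\mu$ with $\mu\in\ZZ_p^*$. As $y$ runs over $2+p\ZZ_p$, the product $(x^2-4)(y^2-4)$ runs over $p^2\ZZ_p$. Choose $y$ so that it equals $-4d$, and put $z=xy/2$. By \eqref{eq:id1} this is a point of $\sU_m$. Each $u_k+2$ is a square, so each $e_k$ equals the parity $a=[p\mu,d]$. Hence
\[
\be_p(x,y,z)=(a,a,a),\qquad\be_p(x,-y,-z)=(a,[-1,d],[-1,d]).
\]
For even $j$ we obtain weights $3$ and $1$. For odd $j$ both values of $a$ occur, which gives weights $0$ and $3$, and also weight $2$ when $p=3$. These are all the weights that were missing.
\end{proof}

\subsection{The prime $2$}
If $d\in\QQ_2^{*2}$ then $W_2=\{0\}$, and if $d\equiv3\bmod 4$ then $\sU_m(\ZZ_2)=\emptyset$. The other cases are as follows.

\begin{lemma}\label{lem:two}
Assume that $d\notin\QQ_2^{*2}$ and $d\not\equiv3\bmod4$. Write $d=2^j\delta$ with $\delta$ odd.
\begin{enumerate}
\item Let $j$ be odd. Then $W_2=\{1,3\}$ for $j\le3$, and $W_2\supset\{0,1,3\}$ for $j\ge5$.
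\item Let $j$ be even and $\delta\equiv5\bmod8$. Then $W_2=\{2\},\{0\},\{0,2\}$ for $j=0,2,4$ respectively, and $W_2\supset\{0,1,2\}$ for $j\ge6$.
\item Let $j$ be even and $\delta\equiv3\bmod4$. Then $W_2\supset\{0,2\}$. We have $1\in W_2$ if and only if either $j\ge4$, or $j=2$ and $m/16\equiv1,2\bmod4$. If $j\le4$, a point has odd weight if and only if all its coordinates are even.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (2) we have $[a,d]=v_2(a)\bmod2$. In the other cases $[\,\cdot\,,d]$ is non-trivial on units.

If $j=0$ then $m\equiv1\bmod8$, and $(\sqrt m,0,0)$ is a point. Reducing \eqref{eq:Um} modulo $8$ shows that every point has one odd coordinate and two coordinates divisible by $4$. So $W_2=\{2\}$.

From now on $m$ is even. A point with an odd coordinate then has at least two. Conversely, for any odd $x,y$ the equation reads $z(z+1)\equiv0\bmod2$, so it is soluble by Hensel's lemma. These points have parity $[5,d]=j\bmod2$. In case (2) they have $e_1=e_2=0$, and otherwise $e_1,e_2$ can be prescribed freely. So the points with an odd coordinate have precisely the weights $\{1,3\}$, $\{0\}$ and $\{0,2\}$ in cases (1), (2) and (3).

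The remaining points have the form $2(X,Y,Z)$. For them $j\geq 2$ and
\begin{equation}\label{eq:XYZ}
X^2+Y^2+Z^2-2XYZ=1+\frac d4,\qquad (Z-XY)^2=\frac d4+(X^2-1)(Y^2-1),
\end{equation}
the two equations being equivalent. If $X,Y,Z$ are even then $d/4\equiv3\bmod4$. If one of them is odd, then $d/4$ is a square modulo $8$. As $d\notin\QQ_2^{*2}$ this forces $j\ge4$, and then either one or three of $X,Y,Z$ are odd. If all three are odd, then $d/4$ is a square modulo $64$, which forces $j\ge6$. We treat these possibilities in turn.

\emph{None is odd.} We are in case (3) with $j=2$, and $\bu=4(a,b,c)$ where
\begin{equation}\label{eq:abc}
a^2+b^2+c^2-4abc=m/16.
\end{equation}
The parity is $[4a^2-1,\delta]=1$. Also $e_1=[4a-2,\delta]=[2,\delta]+a+1$, and similarly for $e_2,e_3$. Thus the weight is $3$ if $a\equiv b\equiv c\bmod2$, and $1$ otherwise. The number of odd entries of $(a,b,c)$ is congruent to $m/16$ modulo $4$, so the weight is $1$ exactly when $m/16\equiv1,2\bmod4$. In that case \eqref{eq:abc} is soluble: choose $b\in\{0,1\}$ and $c\in\{0,2\}$ with $m/16-b^2-c^2\equiv1\bmod8$, and solve for $a$.

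\emph{Exactly one is odd.} Let $j\geq4$, and say $X=2a$ and $Y=2b$. By \eqref{eq:XYZ}, a solution $Z$ exists if and only if $a+b\equiv d/16\bmod2$. The parity is $[4a^2-1,d]$, while $e_1=[4a-2,d]$ and $e_2=[4b-2,d]$. In case (2) the weight is always $2$. In case (3) the parity is $1$ and $e_1$ changes with $a\bmod2$, so weight $1$ occurs. In case (1) we have $j\geq5$ and may take $b=a$. Since $[-1,d]\ne[3,d]$, we can choose $a\bmod2$ so that the parity is $0$. Replacing $a$ by $a+2$ multiplies $4a-2$ by a unit which is $5\bmod8$, and so changes $e_1=e_2$. Hence weight $0$ occurs.

\emph{All are odd.} Here we only need to produce weight $1$ in case (2) with $j\ge6$. Take $X=3$. As $Y$ runs over $\ZZ_2^*$, the product $(X^2-1)(Y^2-1)$ runs over $64\ZZ_2$. Since $d/4\equiv0$ or $16\bmod64$, the equation \eqref{eq:XYZ} has a solution. It has $e_1=[4,d]=0$ and parity $[32,d]=1$, hence weight $1$.
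\end{proof}

\section{Local invariants of the transcendental class}\label{sec:tr}
In this section $m=-4n^2(n^2+2)$, with the notation of \S\ref{sec:beta}. For a prime $\mathfrak p$ of $F$, let $\chi_{\mathfrak p}$ be the restriction of $\chi$ to the completion $F_{\mathfrak p}$. Over $\QQ_p$ we have
\[
\gamma=\sum_{\mathfrak p\mid p}\Cor_{F_{\mathfrak p}/\QQ_p}(\chi_{\mathfrak p},x-\sqrt m).
\]
Every odd prime factor of $D$ is $1\bmod4$, so $d$ is a square locally at each such prime.

\begin{lemma}\label{lem:tr-real}
If $\bu\in U_m(\RR)$ has positive coordinates, then $\inv_\infty\beta(\bu)=0$.
\end{lemma}
\begin{proof}
Each quaternion algebra in \eqref{eq:beta1} has a positive entry, and $F$ is imaginary.
\end{proof}

\subsection{Odd primes}
\begin{lemma}\label{lem:tr-good}
Let $p$ be odd and let $\bu\in\sU_m(\ZZ_p)$ satisfy $\bu\not\equiv(0,0,0)\bmod p$. Then $\inv_p\beta(\bu)=0$.
\end{lemma}
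\begin{proof}
The fibre of $\sU_m$ at $p$ is integral. It is smooth, apart from the origin if $p\mid m$, and the four points $(\pm2,\pm2,\pm2)$ with $xyz=8$ if $p\mid D$. We work over $\ZZ_p$ and first show that $\beta$ has no residue along this fibre. The two quaternion algebras in \eqref{eq:beta1} contribute the square class of $(x+2)^{v_p(D)}$.

If $p\nmid D$, then each $\chi_{\mathfrak p}$ is unramified, hence is the restriction of an unramified character $\psi_{\mathfrak p}$ of $\QQ_p$ of $2$-power order. Then $\gamma=\sum_{\mathfrak p}(\psi_{\mathfrak p},\Nm_{F_{\mathfrak p}/\QQ_p}(x-\sqrt m))$ has no residue. If $p\mid D$, we may take $i\in\ZZ_p$, and there is $s\in\ZZ_p$ with $s^2=m$ and $s\equiv2\bmod p$. Putting $\theta_\pm=(\pm s+iD)/2$, we have
\begin{equation}\label{eq:split}
\gamma=(1+\theta_+,x-s)+(1+\theta_-,x+s).
\end{equation}
Here $1+\theta_+\equiv2\bmod p$ and $(1+\theta_+)(1+\theta_-)=iD$. So $\gamma$ also has residue $(x+2)^{v_p(D)}$, and the total is again trivial.

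By purity for regular schemes \cite{Ces}, the class $\beta$ extends to the smooth locus of $\sU_m\otimes\ZZ_p$ over $\ZZ_p$. As $\Br\ZZ_p=0$, it vanishes at all points with smooth reduction.

It remains to treat $p\mid D$ and $\bu$ reducing to one of the four singular points. If $x\equiv2\bmod p$, then $z(y+z)\equiv8\bmod p$, and $x+2$ and $x+s$ are squares of units. From \eqref{eq:beta1} and \eqref{eq:split} we get
\[
\beta(\bu)=(m-x^2,2)+(2,x-s)=(-x-s,2)=0.
\]
For $x\equiv-2\bmod p$, we use the automorphism $\sigma(x,y,z)=(-x,-y,z)$. By Proposition \ref{prop:known}(2) the class $\sigma^*\beta-\beta$ is algebraic. It is constant on $U_m(\QQ_p)$, since the $\alpha_k$ are trivial over $\QQ_p$, and it vanishes at the fixed point $(0,0,s)$ of $\sigma$. Therefore $\beta(\bu)=\beta(\sigma\bu)=0$.
\end{proof}

\begin{proposition}\label{prop:tr-odd}
Let $p$ be an odd prime. If $p\mid n$ and $p\equiv\pm3\bmod8$, then $\inv_p\beta$ takes the value $1/2$ on $\sU_m(\ZZ_p)$. Otherwise $\inv_p\beta$ vanishes on $\sU_m(\ZZ_p)$.
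\end{proposition}
\begin{proof}
By Lemma \ref{lem:tr-good} we need only consider $p\mid m$ and points $\bu\in V(\QQ_p)$ with $\bu\equiv(0,0,0)\bmod p$. Then $p$ divides exactly one of $n$ and $n^2+2$, and the second case requires $p\equiv1,3\bmod8$. As $x+2$ and $2D$ are units, \eqref{eq:beta2} gives
\[
\beta(\bu)=\beta'+\gamma(x),\qquad\beta'=\Cor_{L/\QQ_p}(y-\lambda z,1+\lambda),
\]
where $L=\QQ_p[\lambda]/(\lambda^2-x\lambda+1)$. This algebra is unramified, with maximal order $\ZZ_p[\lambda]$, and $\lambda^2\equiv-1\bmod p$. Moreover $\theta\equiv i(n^2+1)\equiv\pm i$ at each prime of $K$ above $p$.

\emph{The case $p\equiv1\bmod8$.} Here $i\in\QQ_p$, and $1+i$ and $1-i$ have the same square class because their product is $2$. By the projection formula, $\beta'=(m-x^2,1+i)$ and $\gamma(x)=(1+i,x^2-m)$. The sum is $0$.

\emph{The cases $p\equiv5,7\bmod8$.} Here $p\mid n$, and $F\otimes\QQ_p=\QQ_p(\sqrt{-2})$ is the unramified quadratic extension. The elements $1\pm i$ are squares in $\FF_{p^2}$: for $p\equiv5$ they lie in $\FF_p$, and for $p\equiv7$ their norm $2$ is a square. So $\chi_{\mathfrak p}=0$ and $\gamma(x)=0$. If $p\equiv7$, then $L$ is the same field and $1+\lambda$ is a square, so $\beta'=0$. If $p\equiv5$, take the point with $x=0$, $y-iz=p$ and $y+iz=m/p$. As $v_p(m)$ is even, we find
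\[
\beta'=(p,1+i)+(m/p,1-i)=(p,2)\ne0.
\]

\emph{The case $p\equiv3\bmod8$.} Now $L$ is a field and $1\pm i$ are non-squares in $\FF_{p^2}$. Let $h$ be the valuation of $y-\lambda z$. Then $v_p(x^2-m)=2h$ and $\inv_p\beta'=h/2$.

Let $\psi$ be the unramified character of $\QQ_p$ with $\psi(\Frob)=1/4$. We claim that each $\chi_{\mathfrak p}$ is the restriction of $\varepsilon_{\mathfrak p}\psi$ for a sign $\varepsilon_{\mathfrak p}$. If $\mathfrak p$ has residue field $\FF_{p^2}$, both are the unramified character of order $2$, for either sign. If $\mathfrak p$ has residue field $\FF_p$, then its Frobenius moves $i$, so it equals $g^{\varepsilon_{\mathfrak p}}$ with $\varepsilon_{\mathfrak p}=\pm1$. This proves the claim. In the latter case, since $\zeta\cdot g^{\pm1}(\zeta)=\pm\tau$ by \eqref{eq:g}, the sign is determined by the equation
\begin{equation}\label{eq:Frob}
(1+\theta)^{(p+1)/2}=\varepsilon_{\mathfrak p}\,i(n-\omega)\quad\text{in the residue field }\FF_p[i]\text{ of }K.
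\end{equation}
When $p$ splits in $F$, the two primes $\mathfrak p$ give opposite values of $\omega$ and the same value of $\theta$ in \eqref{eq:Frob}.

If $p\mid n^2+2$, then $\omega$ reduces to $0$. So, whether or not $p$ splits, one sign serves for all $\mathfrak p\mid p$. Hence $\gamma(x)=\pm(\psi,x^2-m)$ has invariant $\pm2h/4$, and $\beta(\bu)=0$.

If $p\mid n$, then $p$ splits in $F$ and \eqref{eq:Frob} shows that the two signs are opposite. Let $h_1,h_2$ be the valuations of $x\pm\sqrt m$, so that $h_1+h_2=2h$. Then
\[
\inv_p\beta(\bu)=\frac{h_1+h_2}4\pm\frac{h_1-h_2}4=\frac{h_1}2\quad\text{in }\QQ/\ZZ.
\]
Take $x=0$ if $v_p(n)$ is odd, and $x=p$ otherwise. Then $h_1$ and $h_2$ are odd. As $m-x^2$ has positive even valuation, it is the norm of some $y-\lambda z\in p\ZZ_p[\lambda]$. The point $(x,y,z)$ has invariant $1/2$.
\end{proof}

\subsection{The prime $2$}
Let $E=\QQ_2(i)$. We need the local form of the classical quadratic reciprocity law in $\ZZ[i]$.

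\begin{lemma}\label{lem:gauss}
Let $A=a+bi$ and $A'$ be elements of $1+2\ZZ_2[i]$, with $b\neq0$, and let $H\in E^*$. Then
\[
[A,A']_E=0,\qquad[A,1-i]_E=[2,a-b]_{\QQ_2},\qquad[i,H]_E=[2,\Nm H]_{\QQ_2}.
\]
\end{lemma}
\begin{proof}
As $-1\in E^{*2}$, we may change the sign of $A'$ and assume that $A'\equiv1\bmod2(1+i)$. Then $A+A'-AA'\equiv1\bmod4(1+i)$ is a square, so the norm form of $(A,A')$ is isotropic. Next, Lemma \ref{lem:RT} applied to $A+b(1-i)=a+b$ gives
\[
[A,1-i]_E=[a^2+b^2,b(a+b)]_{\QQ_2}+[2,a+b]_{\QQ_2}.
\]
The first term on the right is non-zero exactly when $b\equiv2\bmod4$, so it equals $[2,a^2-b^2]_{\QQ_2}$. This gives the second formula. The third follows from $2i\in E^{*2}$ and the projection formula.
\end{proof}

\begin{proposition}\label{prop:tr-two}
Let $\bu\in\sU_m(\ZZ_2)$ satisfy $x\equiv7\bmod8$ and $y\equiv z\equiv3\bmod4$. Then $\inv_2\beta(\bu)=1/2$.
\end{proposition}
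\begin{proof}
We evaluate the three terms of \eqref{eq:beta1}. Reducing \eqref{eq:Um} modulo $8$ gives $yz\equiv m-3$, so
\[
m-x^2\equiv m-1,\qquad z(y+z)\equiv m-2\pmod 8.
\]
Recall that $4\mid m$. The first term is thus $(-1,6)$ if $m\equiv0\bmod8$, and $(3,2)$ if $m\equiv4\bmod8$. Both have invariant $1/2$. The second term is trivial, because $x+2=c^2$ for some $c\in\ZZ_2^*$. If $n$ is odd, we choose the sign of $c$ so that $c\equiv n\bmod4$. It remains to prove that $\gamma(x)=0$.

Neither of $\pm(n^2+2)$ is a square in $\QQ_2$, so $K_2=K\otimes\QQ_2$ is a field. By \eqref{eq:tau} we have $x-\sqrt m=c^2-\tau^2$, which is the norm of $\xi=c+\tau$ from $K_2$ to $F\otimes\QQ_2$. The projection formula now gives
\[
\gamma(x)=\Cor_{K_2/\QQ_2}(\xi,1+\theta).
\]
We compute this corestriction through the subfield $E$. The element $\tau$ has trace $2in$ and norm $-D$ over $E$. Put
\[
\varphi=n+\frac{\tau}{1-i},\qquad G=c^2-D+2nci,\qquad H=c-n+ni.
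\]
A direct calculation shows that
\[
1+\theta=\tau\varphi,\qquad\Nm_{K_2/E}\varphi=-i,\qquad\Nm_{K_2/E}\xi=G.
\]
Lemma \ref{lem:RT}, applied to $\xi-\tau=c$ and to $\xi-(1-i)\varphi=H$, yields
\[
\Cor_{K_2/E}(\xi,1+\theta)=(G,-c)+(-D,c)+(G,-(1-i)H)+(-i,H).
\]
We have $G\equiv c\equiv1\bmod2$, so the first term vanishes by Lemma \ref{lem:gauss}. The second vanishes because $E$ splits every quaternion algebra over $\QQ_2$. We must therefore show that
\begin{equation}\label{eq:three}
[G,1-i]_E+[G,H]_E+[i,H]_E=0.
\end{equation}
We apply Lemma \ref{lem:gauss} to each term.

If $n$ is even, then $G\equiv-1+2ni\bmod8$, $H\equiv1\bmod2$ and $\Nm H\equiv1+n^2\bmod8$. The three terms are $[2,1+2n]_{\QQ_2}$, $0$ and $[2,1+n^2]_{\QQ_2}$. The outer two both equal $n/2\bmod2$.

If $n$ is odd, then $G\equiv5+2i\bmod8$, $iH\equiv1\bmod2$ and $\Nm H\equiv1\bmod8$. The three terms are $[2,3]_{\QQ_2}=1$, then $[G,i]_E=[2,5]_{\QQ_2}=1$, and $0$. So \eqref{eq:three} holds in both cases.
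\end{proof}

\section{The obstructed surfaces}\label{sec:BM}
\subsection{Algebraic obstructions}
\begin{proposition}\label{prop:alg}
Let $m\in\ZZ\setminus[0,4]$, with $d$ not a square. Then $m$ belongs to family \textup{(I)} if and only if $m$ is admissible and no point of $\sU_m(\Adele_\ZZ)$ is orthogonal to all of $\alpha_1,\alpha_2,\alpha_3$.
\end{proposition}
\begin{proof}
Assume first that $m$ is admissible. We have to decide when $0\notin\sum_vI_v$. Write $d=r\nu^2$ with $r\ne1$ squarefree. If some $I_p$ is all of $\FF_2^3$, then $0\in\sum_vI_v$. So by Lemma \ref{lem:odd}(3) we may assume that $r\mid30$ and that no odd prime divides both $r$ and $\nu$. Then $W_3=\{1\}$ if $3\mid r$, and $W_5=\{1,2,3\}$ if $5\mid r$. Put
\[
\Sigma=I_\infty+\sum_{p\mid2r}I_p,\qquad j=v_2(d).
\]
We have $0\in I_p$ for all $p\nmid2r$, so an obstruction requires $0\notin\Sigma$. We use Lemmas \ref{lem:real} and \ref{lem:two} to find when this holds.

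Let $r<0$. Then $I_\infty$ is the subgroup of vectors of even weight, so $0\notin\Sigma$ if and only if all of $\Sigma$ has odd weight. This fails if $5\mid r$, as both parities occur at $5$. It fails for $r=-1$, as $0\in W_2$, and for $r=-6$, as $1\in W_2\cap W_3$. For $r=-2$ it holds if and only if $j\in\{1,3\}$. For $r=-3$ it holds if and only if $W_2\subset\{0,2\}$, that is, $j\in\{0,2,4\}$.

Let $r>0$. If $5\mid r$, then $I_5=\FF_2^3\setminus\{0\}$, so $0\notin\Sigma$ if and only if the other summands add up to $\{0\}$. This excludes $r=10,15,30$, and for $r=5$ it means that $j=2$. For $r=6$ we have $1\in W_2\cap W_3$, so $0\in\Sigma$. For $r=2$ the condition is $j\in\{1,3\}$. For $r=3$ the condition is $1\notin W_2$. This means that $\nu=2w$ with $w$ odd and $(1+3w^2)/4\not\equiv1,2\bmod4$, or equivalently $w\equiv\pm3\bmod8$.

In each case where $0\notin\Sigma$, the set $\Sigma$ contains a vector of odd weight. If an odd prime $p\mid\nu$ is inert in $\QQ(\sqrt r)$, then $I_p$ contains every vector of odd weight by Lemma \ref{lem:odd}(2), and so $0\in\sum_vI_v$. If there is no such prime, then $\sum_vI_v=\Sigma$. Hence $0\notin\sum_vI_v$ if and only if $d=tw^2$, where $t$ is in the table, every prime factor of $w$ splits in $\QQ(\sqrt t)$, and $w\equiv\pm3\bmod8$ when $t=12$. Here we used that $2$ splits in none of these fields.

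Finally we check which integers of this shape are admissible. We never have $tw^2\equiv3\bmod4$. The condition $d\not\equiv2,8\bmod9$ is automatic unless $t\in\{2,8,20\}$. In those cases $3\nmid w$ and it becomes $tw^2\equiv5\bmod9$, which is the condition in the table.
\end{proof}

\subsection{Transcendental obstructions}
The integer $m=-4n^2(n^2+2)$ is divisible by $12$. It is therefore admissible if and only if $9\mid m$, that is, if and only if $3\mid n$ or $n\equiv\pm4\bmod9$.

\begin{proposition}\label{prop:tr}
Let $m=-4n^2(n^2+2)$ be admissible, where $n\geq1$. Then $\sU_m(\Adele_\ZZ)^{\Br_1}\neq\emptyset$. Moreover $\sU_m(\Adele_\ZZ)^{\Br}\neq\emptyset$ if and only if $n$ has a prime factor $p\equiv\pm3\bmod8$.
\end{proposition}
\begin{proof}
By Lemma \ref{lem:odd}(1) we have $I_p=\{0\}$ for all odd $p$. Choose a real point with positive coordinates. At $2$ take $x=7$, $y=3$, and let $z$ be the odd root of \eqref{eq:Um}; then $z\equiv3\bmod4$. Both points have weight $0$, so every adelic point with these two components is orthogonal to $\Br_1U_m$.

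Suppose that $n$ has a prime factor $\pm3\bmod8$, and let $p$ be the smallest one. At $p$ choose a point where $\inv_p\beta=1/2$, using Proposition \ref{prop:tr-odd}. At every other odd prime $q$ there is a point where $\inv_q\beta=0$. Indeed, any point will do if $q\nmid n$. If $q\mid n$ then $q>3$, and Lemma \ref{lem:tr-good} applies to a lift of the smooth point $(3,3,3)$ modulo $q$. By Lemma \ref{lem:tr-real} and Proposition \ref{prop:tr-two}, the invariants of $\beta$ add up to $1/2+1/2=0$. This adelic point lies in $\sU_m(\Adele_\ZZ)^{\Br}$ by Proposition \ref{prop:beta}.

Now suppose that $n$ has no such prime factor, and that $(\bu_v)_v\in\sU_m(\Adele_\ZZ)^{\Br}$. This set is stable under the automorphisms of $\sU_m$. After changing two signs, we may assume by Lemma \ref{lem:real} that $\bu_\infty$ has positive coordinates. By the same lemma, this property is preserved by permutations and by the Vieta involution $(x,y,z)\mapsto(x,y,xy-z)$. As long as it holds, orthogonality to the $\alpha_k$ forces $\bu_2$ to have weight $0$.

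We have $v_2(d)\in\{2,4\}$, so Lemma \ref{lem:two}(3) shows that $\bu_2$ has an odd coordinate, and hence at least two. After a Vieta involution if necessary, all three are odd. As the weight is $0$ and $-d$ is a square, they are all $3\bmod4$. If they are all $3\bmod8$, we apply three further Vieta involutions:
\[
(3,3,3)\mapsto(3,3,6)\mapsto(3,7,6)\mapsto(3,7,7)\pmod 8.
\]
So after a permutation we may assume that $\bu_2$ is as in Proposition \ref{prop:tr-two}. Then $\beta$ has invariant $1/2$ at $2$. It has invariant $0$ at every other place, by Lemma \ref{lem:tr-real} and Proposition \ref{prop:tr-odd}. This is a contradiction.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:trans}}
The surfaces in (I) and (II) are obstructed, by Propositions \ref{prop:alg} and \ref{prop:tr}. Conversely, suppose that $\sU_m$ is obstructed. Then $m\neq3$ and $\sU_m(\ZZ)=\emptyset$. The points
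\[
(\sqrt m,0,0),\qquad(2,\sqrt d,0),\qquad(0,1,1),\qquad(2n,2n,2n^2)
\]
show that neither $m$ nor $d$ is a square, that $m\ne2$, and that $d$ is not of the form $-4(n^2-1)^2$. In particular $m\notin[0,4]$. By Proposition \ref{prop:known}, either the $\alpha_k$ generate $\Br U_m/\Br\QQ$, or $m=-4n^2(n^2+2)$ for some $n\geq1$. In the first case $m$ lies in (I) by Proposition \ref{prop:alg}, and in the second it lies in (II) by Proposition \ref{prop:tr}. This proves Theorem \ref{thm:main}. The obstructions in (I) are algebraic, so Theorem \ref{thm:trans} follows from Propositions \ref{prop:tr} and \ref{prop:beta}. \qed

\subsection{Proof of Theorem \ref{thm:count}}
Let $\sN_r$ be the set of positive integers all of whose prime factors split in the quadratic field $\QQ(\sqrt r)$.

\begin{lemma}\label{lem:LSD}
Let $q\geq 1$ be an integer which is not divisible by the conductor of $\eta_r$ and has no prime factor in $\sN_r$. Let $a$ be coprime to $q$. Then
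\[
\#\{w\in\sN_r:w\le X,\ w\equiv a\bmod q\}=\frac{\kappa_r}{\phi(q)}\frac{X}{(\log X)^{1/2}}+O_{r,q}\left(\frac X{(\log X)^{3/2}}\right).
\]
\end{lemma}
\begin{proof}
We use the Landau--Selberg--Delange theorem \cite[Thm.~13.2]{Kou} in the following form. Let $f$ be completely multiplicative with $|f|\le1$, and suppose that $\sum_{p\le X}f(p)\log p=\rho X+O_A(X/(\log X)^A)$ for some real $\rho$ and all $A>0$. Then
\[
\sum_{w\le X}f(w)=X(\log X)^{\rho-1}\left(\frac1{\Gamma(\rho)}\prod_p\frac{(1-1/p)^\rho}{1-f(p)/p}+O\Big(\frac1{\log X}\Big)\right).
\]
Take $f$ to be the indicator function of $\sN_r$ times a Dirichlet character $\psi$ modulo $q$. Then $f(p)=\psi(p)(1+\eta_r(p))/2$ at the unramified primes. If $\psi$ is not principal then neither is $\psi\eta_r$. So $\rho=0$ by the prime number theorem in progressions, and the sum is $O(X/(\log X)^2)$. If $\psi$ is principal then $\rho=1/2$, and a comparison of Euler factors shows that the square of the leading constant is $\kappa_r^2$. Orthogonality of characters gives the lemma.
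\end{proof}

In family (I) the integer $w$ is odd, so $m$ determines the pair $(t,w)$. The inequality $|m|\le B$ amounts to $w\le(B/|t|)^{1/2}+O(1)$. We apply Lemma \ref{lem:LSD} with $q=9$ for $t=2,8,20$, with $q=8$ for $t=12$, and with $q=1$ otherwise. The last column of the table contributes a factor $1/3$, $1/2$ or $1$, respectively. Hence the count for (I) has the stated form, with leading constant
\[
\sqrt2\left(\Big(\frac{\kappa_2}3+\kappa_{-2}\Big)\Big(\frac1{\sqrt2}+\frac1{\sqrt8}\Big)+\frac{\kappa_3}{2\sqrt{12}}+\frac{\kappa_{-3}}{\sqrt3}\Big(1+\frac12+\frac14\Big)+\frac{\kappa_5}{3\sqrt{20}}\right)=C.
\]

In family (II) we have $n\le X$, where $X\sim(B/4)^{1/4}$. Write $n=2^kw$ with $w\in\sN_2$. For each $k$, the integer $w$ is confined to two invertible classes modulo $9$. The terms with $2^k>X^{1/2}$ contribute $O(X^{1/2})$. Summing Lemma \ref{lem:LSD} over the other $k$, we see that the number of $n$ is asymptotic to
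\[
\frac{2\kappa_2}{3}\frac{X}{(\log X)^{1/2}}\sim\frac{2\sqrt2\,\kappa_2}{3}\frac{B^{1/4}}{(\log B)^{1/2}}.
\]
This is absorbed by the error term in the formula for $N(B)$. \qed

\subsection{Proof of Theorem \ref{thm:WA}}
If $d$ is a square, then $U_m$ is rational \cite[Lem.~3.3]{LM} and satisfies weak approximation. Assume that $d$ is not a square. By \eqref{eq:alpha}, the class $\alpha\in\Br S_m$ vanishes at every $p$-adic point with a non-integral coordinate $u_k$, because $u_k^2-4$ is then a square. It also vanishes at real points with some $|u_k|>2$. Such points exist at every place, near the lines at infinity. So weak approximation fails as soon as some $W_v$ contains an odd number.

By Lemmas \ref{lem:odd} and \ref{lem:two}, this leaves only $d=-w^2$ and $d=-4w^2$, with all prime factors of $w$ congruent to $1\bmod4$. The value $w=1$ gives $m=0$, which is excluded, or $m=3$, where the real point $(0,0,\sqrt3)$ has weight $3$. So let $w>1$. Then $m<0$, and $\alpha$ vanishes on $U_m(\QQ_v)$ for all $v\neq2$, by Lemmas \ref{lem:real} and \ref{lem:odd}(1).

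Contracting a line at infinity on $S_m$ gives a quartic del Pezzo surface with a rational point. For such surfaces the Brauer--Manin obstruction is the only obstruction to weak approximation, by Salberger and Skorobogatov \cite{SS}. In view of Proposition \ref{prop:known}(1), weak approximation thus holds if and only if no point of $\sU_m(\ZZ_2)$ has odd weight. This is the case for $d=-w^2$, since then $\sU_m(\ZZ_2)=\emptyset$.

For $d=-4w^2$, the proof of Lemma \ref{lem:two} shows that a point of odd weight exists if and only if \eqref{eq:abc} is soluble in $\ZZ_2$. Its right side is the even number $M=(1-w^2)/4$. We claim that it is soluble exactly when $M$ is a sum of three squares in $\ZZ_2$. Both statements are true if $M\equiv2\bmod4$. If $4\mid M$, a solution of either equation has the form $2^h(a',b',c')$ with $h\ge1$ and $(a',b',c')$ primitive. By Hensel's lemma, either equation has such a solution if and only if $4^h\mid M$ and $a'^2+b'^2+c'^2\equiv M/4^h\bmod8$ has a primitive solution. This proves the claim. Finally, $M$ fails to be a sum of three squares precisely when it has the form $4^h(8l+7)$, that is, when $w^2-1\in\QQ_2^{*2}$.

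The count follows from Lemma \ref{lem:LSD} with $r=-1$ and $q=1$. \qed

\begin{thebibliography}{CTWX20}

\bibitem[\v{C}es19]{Ces} K.~\v{C}esnavi\v{c}ius, \emph{Purity for the Brauer group}, Duke Math. J. \textbf{168} (2019), 1461--1486.

\bibitem[CTS21]{CTS} J.-L.~Colliot-Th\'el\`ene and A.~N.~Skorobogatov, \emph{The Brauer--Grothendieck group}, Ergeb. Math. Grenzgeb. (3), vol.~71, Springer, 2021.

\bibitem[CTWX20]{CTWX} J.-L.~Colliot-Th\'el\`ene, D.~Wei and F.~Xu, \emph{Brauer--Manin obstruction for Markoff surfaces}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{21} (2020), 1257--1313.

\bibitem[CTX09]{CTX} J.-L.~Colliot-Th\'el\`ene and F.~Xu, \emph{Brauer--Manin obstruction for integral points of homogeneous spaces and representation by integral quadratic forms}, Compos. Math. \textbf{145} (2009), 309--363.

\bibitem[GS22]{GS} A.~Ghosh and P.~Sarnak, \emph{Integral points on Markoff type cubic surfaces}, Invent. Math. \textbf{229} (2022), 689--749.

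\bibitem[Kou19]{Kou} D.~Koukoulopoulos, \emph{The distribution of prime numbers}, Grad. Stud. Math., vol.~203, Amer. Math. Soc., 2019.

\bibitem[LM21]{LM} D.~Loughran and V.~Mitankin, \emph{Integral Hasse principle and strong approximation for Markoff surfaces}, Int. Math. Res. Not. IMRN (2021), no.~18, 14086--14122; arXiv:1807.10223.

\bibitem[Mis24]{Mis} H.~Mishra, \emph{Integral Hasse principle for Markoff type cubic surfaces}, with an appendix by V.~Y.~Wang, arXiv:2408.06846.

\bibitem[Mor53]{Mor} L.~J.~Mordell, \emph{On the integer solutions of the equation $x^2+y^2+z^2+2xyz=n$}, J. London Math. Soc. \textbf{28} (1953), 500--510.

\bibitem[MU24]{MU} V.~Mitankin and J.~Uhlemann, \emph{Local-global principles for semi-integral points on Markoff orbifold pairs}, arXiv:2411.02629.

\bibitem[RT83]{RT} S.~Rosset and J.~Tate, \emph{A reciprocity law for $K_2$-traces}, Comment. Math. Helv. \textbf{58} (1983), 38--47.

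\bibitem[SS91]{SS} P.~Salberger and A.~N.~Skorobogatov, \emph{Weak approximation for surfaces defined by two quadratic forms}, Duke Math. J. \textbf{63} (1991), 517--536.

\bibitem[TW26]{TW} Z.~Tian and D.~Wei, \emph{Brauer groups of generalised Markoff surfaces}, arXiv:2611.07454.

\end{thebibliography}
\end{document}
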